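\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[dvipsnames]{xcolor}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0ex,itemsep=0ex,parsep=0ex}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks,linkcolor={blue!60!black},citecolor=black]{hyperref}
\renewcommand{\baselinestretch}{1.1}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

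\begin{document}
\title{\bf Product Structure with\\ Small Treewidth and Small Blowup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Wood asked whether the $n$-vertex graphs in a hereditary class with $O(n^\beta)$ separators are contained in $O(n^\beta)$-blowups of graphs of bounded treewidth. For every $\beta\geq\frac12$, we show that this is true up to a factor of $\log^2n$, and that treewidth 2 suffices. The best previous general bound lost a polynomial factor. In a second result, we answer the question positively, with no loss, for intersection graphs of low density in every dimension. In particular, every $n$-vertex touching graph of 3-dimensional spheres is contained in an $O(n^{2/3})$-blowup of a graph of treewidth 2, and this blowup factor is best possible. The proofs use a weighted version of the recursion behind Wood's slick tree-decompositions.
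\end{abstract}

\section{Introduction}

A separator theorem says that a graph can be split into much smaller pieces by deleting few vertices. Such theorems hold for planar graphs~\cite{LT79}, for graphs excluding a fixed minor~\cite{AST90}, and for many geometric intersection graphs~\cite{MTTV97}. Product structure theory aims for a global counterpart, in which the whole graph is divided into parts no larger than a separator, and these parts are arranged in a tree-like way.

For graphs\footnote{Graphs are finite and simple. We write $|G|$ for the number of vertices of $G$, and $\tw(G)$ for its treewidth. A class is \defn{hereditary} if it is closed under taking induced subgraphs. A graph is \defn{contained} in $G$ if it is isomorphic to a subgraph of $G$. Logarithms are binary.} $G$ and $H$, an \defn{$H$-partition} of $G$ is a partition $(B_x:x\in V(H))$ of $V(G)$, with empty parts allowed, such that the ends of each edge of $G$ lie in the same part or in parts indexed by adjacent vertices of $H$. Its \defn{width} is $\max_x|B_x|$. If $H$ is a tree, then it is a \defn{tree-partition}. Note that $G$ has an $H$-partition of width at most $m$ if and only if $G$ is contained in the strong product $H\boxtimes K_m$, called the \defn{$m$-blowup} of $H$.

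A class $\GG$ has \defn{$O(n^\beta)$ separators} if every $n$-vertex graph in $\GG$ has a set of $O(n^\beta)$ vertices whose deletion leaves components with at most $\frac n2$ vertices. For hereditary classes and $\beta\in(0,1)$, this is equivalent to having treewidth $O(n^\beta)$; see~\cite{DW}. Since $\tw(H\boxtimes K_m)<(\tw(H)+1)m$, blowups by $O(n^\beta)$ of graphs of bounded treewidth have this property. Dvo\v{r}\'ak and Wood asked about the converse.

\begin{prob}[\cite{DW}]
\label{Problem}
Let $\GG$ be a hereditary class with $O(n^\beta)$ separators, where $\beta\in(0,1)$. Is every $n$-vertex graph in $\GG$ contained in $H\boxtimes K_m$, where $\tw(H)\in O(1)$ and $m\in O(n^\beta)$?
\end{prob}

The answer is `yes' for classes of bounded degree, because a graph with treewidth $k\geq1$ and maximum degree $\Delta\geq1$ has a tree-partition of width $O(k\Delta)$~\cite{DO95,DKKW}. It is also `yes' for proper minor-closed classes with $\beta=\frac12$~\cite{ISW,DDEHJMMSW}. For these classes, Distel, Dujmovi\'c, Joret, Micek, Morin and Wood~\cite{Fans} showed that $H$ can be a fan if $m\in O(\sqrt n\log^2n)$ is allowed. This paper studies two settings in which neither a degree bound nor an excluded minor is available.

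\subsubsection*{Arbitrary Classes}

Without further assumptions, the best published results are the following.

\begin{thm}[\cite{DW}]
\label{DWThm}
Let $\GG$ be a hereditary class with $O(n^\beta)$ separators, where $\beta\in(0,1)$. Then every $n$-vertex graph in $\GG$ is contained in $H\boxtimes K_m$, with either of the following bounds:
\begin{enumerate}[(a)]
\item $\tw(H)\in O(1)$ and $m\in O(n^{\beta+\delta})$, for any fixed $\delta>0$;
\item $\tw(H)\in O(\log\log n)$ and $m\in O(n^\beta)$.
\end{enumerate}
\end{thm}

In (a), the bound on $\tw(H)$ tends to infinity as $\delta\to0$. The proof of Theorem~\ref{DWThm} in fact bounds the treedepth of $H$, and grids show that both parts are tight for treedepth~\cite{DW}. So any improvement needs a different construction. We show that for $\beta\geq\frac12$ the exponent $\beta$ is attained with treewidth 2. An \defn{apex-forest} is a graph that becomes a forest after deleting one vertex. Apex-forests have treewidth at most 2.

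\begin{thm}
\label{Main}
Let $\GG$ be a hereditary class with $O(n^\beta)$ separators, where $\beta\in[\frac12,1)$. Then every graph in $\GG$ with $n\geq2$ vertices is contained in $H\boxtimes K_m$, where $H$ is an apex-forest and $m\in O(n^\beta\log^2n)$.
\end{thm}

Treewidth 2 cannot be reduced to 1, since some $n$-vertex planar graphs have no tree-partition of width $o(n^{2/3})$; see~\cite{LMST08,DW}. On the other hand, a small increase in the treewidth removes most of the logarithmic factor.

\begin{thm}
\label{TradeOff}
Let $\GG$ be as in Theorem~\ref{Main}. For every integer $t\geq1$, every graph in $\GG$ with $n\geq16$ vertices is contained in $H\boxtimes K_m$, where $\tw(H)\leq t+2$ and $m\in O(n^\beta(\log n)^{4/2^t})$. The implied constant does not depend on $t$. In particular, one can take $\tw(H)\leq\log\log\log n+3$ and $m\in O(n^\beta)$.
\end{thm}

Thus, for $\beta\geq\frac12$, the factor $n^\delta$ in Theorem~\ref{DWThm}(a) becomes $\log^\delta n$, and the treewidth in Theorem~\ref{DWThm}(b) drops exponentially. These results determine the optimal exponent in Problem~\ref{Problem} for $\beta\geq\frac12$. They fall short of the bound asked for there by the stated logarithmic factors, and they do not address $\beta<\frac12$.

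\subsubsection*{Geometric Classes}

For the standard geometric examples we settle Problem~\ref{Problem} completely. An \defn{object} is a compact connected subset of $\RR^d$ with positive diameter. Following Har-Peled and Quanrud~\cite{HQ17}, a finite family of objects has \defn{density at most $k$} if, for every $s>0$, every ball of diameter $s$ meets at most $k$ objects of diameter at least $s$. A graph is \defn{$k$-dense in $\RR^d$} if it is a subgraph of the intersection graph of such a family. These graphs have $O(k^{1/d}n^{1-1/d})$ separators for fixed $d\geq 2$~\cite{HQ17}.

\begin{thm}
\label{Geometric}
Fix an integer $d\geq2$. For every integer $k\geq1$, every $n$-vertex graph that is $k$-dense in $\RR^d$ is contained in $H\boxtimes K_m$, where $m\in O(k^{1/d}n^{1-1/d})$ and:
\begin{enumerate}[(a)]
\item $H$ is an apex-forest if $d\geq3$;
\item $\tw(H)\leq4$ if $d=2$.
\end{enumerate}
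\end{thm}

For example, consider a family of balls in $\RR^d$ such that no point is interior to more than $k$ of them. Comparing volumes shows that its density is at most $3^dk$. Taking $k$ copies of each ball in a grid packing gives treewidth $\Omega(k^{1/d}n^{1-1/d})$, so the bound on $m$ in Theorem~\ref{Geometric} is tight in both $k$ and $n$. The case of interior-disjoint balls gives the next result. Here Problem~\ref{Problem} was open already for $d=3$; see~\cite{DW}.

\begin{cor}
For fixed $d\geq3$, every $n$-vertex touching graph of spheres in $\RR^d$ is contained in $H\boxtimes K_m$, where $\tw(H)\leq2$ and $m\in O(n^{1-1/d})$.
\end{cor}

\subsubsection*{Method}

Our starting point is the construction of slick tree-decompositions by Wood~\cite{Wood25}. It recursively splits a graph together with a set of boundary vertices. Before each recursive call, the boundary is advanced by adding one new neighbour of each of its vertices. This may double the boundary, which is paid for by using a separator that splits the boundary into much smaller pieces. For a tree-partition, the boundary must advance to \emph{all} its neighbours, as in the bounded-degree result above~\cite{DO95}. When degrees are unbounded, one such step can increase its size by any factor.

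We restore the factor of 2 by replacing the boundary with a weighting that changes by a factor of at most 2 along each edge. A vertex of weight $2^{-j}$ is one that the boundary will reach within $j$ steps. Advancing the boundary then amounts to doubling every weight, and Wood's accounting applies to the total weight. For this to work, each new separator must come with such a weighting, of small total. We achieve this by deleting a few outliers, which together form the apex part. Outliers play a related role in~\cite{Dvorak22,Fans}.

Section~\ref{Soft} introduces the separators we need, and Section~\ref{Recursion} gives the recursion. Theorems~\ref{Main} and~\ref{TradeOff} are proved in Section~\ref{Arbitrary}, and Theorem~\ref{Geometric} in Section~\ref{LowDensity}.

\section{Soft Separators}
\label{Soft}

A \defn{weighting} of a graph $G$ is a function $w:V(G)\to\RR_{\geq0}$. For a vertex set or subgraph $A$, let $w(A)$ be the total weight of its vertices. A function $f:V(G)\to[0,1]$ is \defn{smooth} if $f(u)\leq2f(v)$ whenever $u$ and $v$ are adjacent. Its \defn{core} is $\core(f):=f^{-1}(1)$. Smoothness is preserved by restricting to a subgraph, and by taking the pointwise maximum of two functions.

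An \defn{$\alpha$-balanced soft separator} for $(G,w)$ is a pair $(X,f)$ such that:
\begin{itemize}
\item $X\subseteq V(G)$, and $f$ is a smooth function on $G-X$;
\item each component of $G-X-\core(f)$ has weight at most $\alpha\,w(G)$.
\end{itemize}
The vertices in $X$ are \defn{outliers}, and $f(G-X)$ is the \defn{mass}. The value of $\alpha$ matters only up to constant factors, as we now show.

\begin{lem}
\label{Boost}
For every $\alpha\in(0,1)$ there is an integer $q$ with the following property. Suppose that for every weighting, $G$ has an $\alpha$-balanced soft separator with mass at most $m$, at most $x$ outliers, and a core of size at most $s$. Then for every weighting, $G$ has a $\frac14$-balanced soft separator with mass at most $qm$, at most $qx$ outliers, and a core of size at most $qs$.
\end{lem}

\begin{proof}
Given $w$, start with $X=\emptyset$ and $f=0$, and repeat the following round. At most three components $A$ of $G-X-\core(f)$ have weight greater than $\frac14w(G)$. For each one, take a soft separator $(X_A,f_A)$ of $G$ for the weighting that equals $w$ on $A$ and 0 elsewhere. Add each $X_A$ to $X$, and replace $f$ by the maximum of $f$ and the functions $f_A$ on the new graph $G-X$. Every new component lies in an old one, and those in $A$ have weight at most $\alpha\,w(A)$. So $\lceil\log_{1/\alpha}4\rceil$ rounds suffice, and we can take $q:=3\lceil\log_{1/\alpha}4\rceil$.
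\end{proof}

All our soft separators come from the next lemma. One should think of $\ell(v)$ as the size of $v$, and of $\delta(v)$ as the distance from $v$ to a random cut.

\begin{lem}
\label{Smoothing}
Let $w$ and $\ell$ be weightings of an $n$-vertex graph $G$, and let $a>0$. Suppose that $\delta:V(G)\to\RR_{\geq0}$ is a random function such that:
\begin{enumerate}[(P1)]
\item $\delta(u)\leq\delta(v)+\ell(v)$ whenever $u$ and $v$ are adjacent;
\item each component of $G-\delta^{-1}(0)$ has weight at most $\alpha\,w(G)$;
\item $\PP(\delta(v)\leq s)\leq a(s+\ell(v))$ for every vertex $v$ and every $s\geq0$.
\end{enumerate}
Then for every $\rho>0$, there is an $\alpha$-balanced soft separator $(X,f)$ for $(G,w)$ with
\[
f(G-X)\leq60a\rho n,\qquad |X|\leq15a\sum_{v:\,\ell(v)>\rho}\ell(v),\qquad |\core(f)|\leq3a\,\ell(G).
\]
\end{lem}

\begin{proof}
Let $h(v):=4\rho+\delta(v)$. Let $X:=\{v:4\ell(v)>h(v)\}$, and let $f(v):=(4\rho/h(v))^2$ for $v\notin X$. If $u,v\notin X$ are adjacent, then $h(u)\leq h(v)+\ell(v)\leq\frac54h(v)$ by (P1), so $f(v)\leq\frac{25}{16}f(u)$. Thus $f$ is smooth. Its core is $\delta^{-1}(0)\setminus X$, so $(X,f)$ is $\alpha$-balanced by (P2).

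Fix a vertex $v$. By (P3), $v$ is in the core with probability at most $a\ell(v)$. If $v\in X$, then $\ell(v)>\rho$ and $\delta(v)\leq4\ell(v)$. The latter has probability at most $5a\ell(v)$.

For an integer $j\geq0$, let $E_j$ be the event that $v\notin X$ and $2^j\leq h(v)/4\rho<2^{j+1}$. If $E_j$ occurs, then $f(v)\leq4^{-j}$ and $\ell(v)\leq2^{j+1}\rho$ and $\delta(v)\leq2^{j+3}\rho$. Hence $\PP(E_j)\leq10\cdot2^ja\rho$ by (P3). So the expected contribution of $v$ to the mass is at most $\sum_j10\cdot2^{-j}a\rho=20a\rho$.

Each of the three quantities in the lemma therefore has expectation at most one third of its claimed bound. By Markov's inequality, each exceeds its bound with probability less than $\frac13$. So some outcome satisfies all three bounds.
\end{proof}

Say $G$ is \defn{$(c,\gamma)$-soft} if for every induced subgraph $C$ of $G$, every weighting $w$ of $C$, and every real $m\geq1$, there is a $\frac14$-balanced soft separator for $(C,w)$ with mass at most $m$ and at most $c(|C|/m)^\gamma$ outliers. This condition is trivial when $m\geq|C|$, since we can take $X=\emptyset$ and $f=1$.

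\section{Tree-Partitions}
\label{Recursion}

This section shows that a soft graph has a tree-partition of small width after a few vertices are deleted. The next lemma is our weighted version of the slick recursion.

\begin{lem}
\label{Key}
Let $G$ be a $(c,\gamma)$-soft graph with $n$ vertices, where $\gamma\geq1$, and let $m\in[1,n]$. Then there is a set $X\subseteq V(G)$ such that $G-X$ has a tree-partition of width at most $10m$, and
\[
|X|\leq c\Big(\frac nm\Big)^{\gamma}\ \sum_{t=0}^{\lfloor\log n\rfloor}2^{(2-t)(\gamma-1)}.
\]
\end{lem}

\begin{proof}
We construct a rooted tree $T$. Each node is a non-empty induced subgraph $C$ of $G$, equipped with a smooth function $w_C$ on $C$. If $C$ has depth $t$, then we require that
\begin{equation}
\label{Invariant}
w_C(C)\leq4m\qquad\text{and}\qquad w_C(v)\geq\frac{2^tm}{n}\quad\text{for each }v\in V(C).
\end{equation}
The root is $G$, with the constant function $\frac mn$.

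To process a node $C$, take a $\frac14$-balanced soft separator $(X_C,f)$ for $(C,w_C)$ with mass at most $m$ and at most $c(|C|/m)^\gamma$ outliers. Let $g:=\max\{w_C,f\}$, which is a smooth function on $C-X_C$ with total at most $5m$. Define
\[
B_C:=\{v\in V(C)\setminus X_C:g(v)>\tfrac12\}.
\]
Thus $|B_C|\leq10m$. The children of $C$ are the components $D$ of $C-X_C-B_C$. For each child $D$, let $w_D$ be the restriction of $2g$ to $D$.

Since $g\leq\frac12$ on $D$, the function $w_D$ takes values in $[0,1]$ and is smooth. Since $\core(f)\subseteq B_C$, we have $w_C(D)\leq\frac14w_C(C)\leq m$. Hence
\[
w_D(D)\leq2\big(w_C(D)+f(D)\big)\leq4m.
\]
Also $w_D\geq2w_C$ on $D$. So $D$ satisfies \eqref{Invariant}. Since weights are at most 1, every node has depth at most $\log n$, and the construction terminates.

Let $X$ be the union of the sets $X_C$. Each vertex of $G-X$ is in exactly one set $B_C$. Consider an edge $uv$ of $G-X$, and let $C$ be the deepest node containing both ends. No child of $C$ contains both, so we may assume that $u\in B_C$. If $v\notin B_C$, then $v$ is in a child $D$ of $C$, and
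\[
w_D(v)=2g(v)\geq g(u)>\tfrac12.
\]
Since $v\notin X$, it follows that $v\in B_D$. Hence $(B_C:C\in V(T))$ is a tree-partition of $G-X$.

It remains to count outliers. The nodes at depth $t$ are pairwise disjoint, and each has at most $2^{2-t}n$ vertices by \eqref{Invariant}. Since $\gamma\geq1$, their contribution to $|X|$ is at most
\[
\sum_Cc\Big(\frac{|C|}{m}\Big)^{\gamma}\leq c\,\frac nm\Big(\frac{2^{2-t}n}{m}\Big)^{\gamma-1}.
\]
Summing over $t$ completes the proof.
\end{proof}

For fixed $\gamma\geq1$, the sum in Lemma~\ref{Key} is $O(\log n)$, and it is $O(1)$ if $\gamma>1$. Adding $X$ as one further part gives an $H$-partition of $G$ of width at most $\max\{10m,|X|\}$, where $H$ is an apex-forest.

\section{Arbitrary Classes}
\label{Arbitrary}

This section proves Theorems~\ref{Main} and~\ref{TradeOff}. Fix a hereditary class $\GG$ with $O(n^\beta)$ separators, where $\beta\in[\frac12,1)$. Implied constants depend only on $\GG$ and $\beta$. Let
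\[
\gamma:=\frac{\beta}{1-\beta}\geq1.
\]
We use four known results. The first follows from the usual centroid argument~\cite{RS-II}; see~\cite{Wood25} for the weighted form.

\begin{lem}
\label{TwSep}
For every graph $G$ and weighting $w$, there is a set $Z$ of at most $\tw(G)+1$ vertices such that each component of $G-Z$ has weight at most $\frac12w(G)$.
\end{lem}

\begin{lem}[\cite{Bollobas88}]
\label{Expander}
There is a constant $\eta\in(0,1]$ such that for every even $N\geq4$, there is an $N$-vertex cubic graph in which every set $A$ of at most $\frac N2$ vertices is joined to its complement by at least $\eta|A|$ edges.
\end{lem}

\begin{lem}[{\cite{Bartal96}; see \cite[Lemma~3.1]{MN07}}]
\label{Padded}
There is a constant $b\geq1$ with the following property. For every $r>0$, every metric space with $n\geq2$ points has a random partition into parts of diameter at most $r$ such that, for every point $v$ and every $s\geq0$, the closed ball of radius $s$ about $v$ meets more than one part with probability at most $(bs\log n)/r$.
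\end{lem}

\begin{lem}[\cite{EM94}; see \cite{DW}]
\label{Shatter}
For every $n$-vertex graph $G\in\GG$ and every real $s>1$, there is a set of $O(n/s^{1-\beta})$ vertices whose deletion leaves components with at most $s$ vertices.
\end{lem}

For a weighting $\ell$ of $G$, let $\dist_\ell(u,v)$ be the minimum of $\ell(P)$ over all $uv$-paths $P$ in $G$, or $\infty$ if there is no such path. Both ends of $P$ are counted, so $\dist_\ell(v,v)=\ell(v)$. Let $\epsilon:=\eta/24$, with $\eta$ from Lemma~\ref{Expander}.

The next lemma says that lengthening a few vertices makes two random vertices far apart. The proof uses the duality between flows and metrics, as in the work of Leighton and Rao~\cite{LR99}, and then samples paths from the flow, as Korhonen and Lokshtanov~\cite{KL24} did for induced minors. The point here is that the sampled paths are short. So they form a subgraph with few vertices, to which the hypothesis on $\GG$ can be applied.

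\begin{lem}
\label{Spreading}
Let $G\in\GG$ have $n\geq2$ vertices, let $w$ be a weighting with $w(G)=1$, and let $R\geq1$. Then there is a weighting $y$ with $y(G)\in O((R\log n)^\gamma)$ such that, for $\ell:=y+\frac1R$,
\begin{equation}
\label{Far}
\sum_{u,v\in V(G)}w(u)w(v)\min\{1,\dist_\ell(u,v)\}>\epsilon.
\end{equation}
\end{lem}

\begin{proof}
Let $x\geq1$, and suppose that \eqref{Far} fails for every weighting $y$ with $y(G)=x$. It suffices to show that $x\in O((R\log n)^\gamma)$.

A \defn{routing} assigns to each ordered pair $(u,v)$ a probability distribution on the $uv$-paths together with an extra outcome $\bot$. We regard $\bot$ as having no vertices. Choosing $u$ and $v$ independently according to $w$, and then sampling from the routing, gives a random outcome $P$. Consider the quantity
\[
\PP(P=\bot)+\EE\,y(P)+\tfrac1R\,\EE|P|.
\]
It is affine in the routing and in $y$. For fixed $y$, its minimum over all routings is the left side of \eqref{Far}. By the minimax theorem, there is one routing for which it is at most $\epsilon$ for every $y$ with $y(G)=x$. Concentrating $y$ on a single vertex $z$ shows that
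\[
\PP(P=\bot)\leq\epsilon,\qquad\EE|P|\leq\epsilon R,\qquad\PP(z\in V(P))\leq\frac\epsilon x\quad\text{for every }z\in V(G).
\]

Let $N:=4\lceil x\log n\rceil$, so $x\log n\leq N\leq8x\log n$. Let $F$ be the $N$-vertex graph from Lemma~\ref{Expander}, with its edges oriented arbitrarily. For each $i\in V(F)$, independently choose $z_i\in V(G)$ according to $w$. Then for each $ij\in E(F)$, independently sample $P_{ij}$ from the distribution assigned to $(z_i,z_j)$. Each $P_{ij}$ is distributed as $P$. We claim that some outcome satisfies the following:
\begin{enumerate}[(i)]
\item $P_{ij}=\bot$ for at most $6\epsilon N$ edges $ij$;
\item $\sum_{ij}|P_{ij}|\leq NR$;
\item each vertex of $G$ is in at most $24\log n$ of the paths $P_{ij}$.
\end{enumerate}
Since $F$ has $\frac32N$ edges, each of (i) and (ii) fails with probability at most $\frac14$ by Markov's inequality. For (iii), use Vizing's theorem to partition $E(F)$ into four matchings. The outcomes $P_{ij}$ within one matching are independent. So the number of them containing a given vertex is a binomial variable $Y$ with mean at most $\frac{\epsilon N}{2x}\leq\log n$. The Chernoff bound $\PP(Y\geq s)\leq2^{-s}$, valid for $s\geq6\,\EE Y$, gives $\PP(Y\geq6\log n)\leq n^{-6}$. Hence (iii) fails with probability at most $4n^{-5}\leq\frac18$. This proves the claim.

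Let $G'$ be the union of the sampled paths. By (ii), and since $\GG$ is hereditary, $\tw(G')+1\in O((NR)^\beta)$. Weight each vertex $v$ of $G'$ by the number of indices $i$ with $z_i=v$. By Lemma~\ref{TwSep}, there is a set $Z$ of $O((NR)^\beta)$ vertices such that each component of $G'-Z$ has weight at most $\frac N2$.

Delete from $F$ each edge $ij$ such that $P_{ij}=\bot$ or $P_{ij}$ meets $Z$. If $A$ is a component of the remaining graph with at least one edge, then the vertices $z_i$ with $i\in V(A)$ lie in one component of $G'-Z$. So every component of the remaining graph has at most $\frac N2$ vertices. By the choice of $F$, at least $\frac12\eta N$ edges were deleted. By (i) and (iii),
\[
24|Z|\log n\geq\tfrac12\eta N-6\epsilon N=\tfrac14\eta N.
\]
Therefore $x\leq N/\log n\in O(|Z|)$, and so $x\in O((xR\log n)^\beta)$. Rearranging gives $x\in O((R\log n)^\gamma)$.
\end{proof}

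We now turn these distances into soft separators.

\begin{lem}
\label{GeneralSoft}
Every graph $G\in\GG$ with $n\geq2$ vertices is $(c,\gamma)$-soft for some $c\in O(\log^{2\gamma+1}n)$.
\end{lem}

\begin{proof}
Since $\GG$ is hereditary, it suffices to find the required soft separator for $G$ itself. We may assume that $1\leq m<n$ and $w(G)=1$. Let $R\geq1$ be chosen below, and take $y$ and $\ell$ from Lemma~\ref{Spreading}.

Define a metric $\mu$ on $V(G)$ by $\mu(u,v):=\min\{1,\dist_\ell(u,v)\}$ for $u\neq v$. Apply Lemma~\ref{Padded} to $\mu$ with $r:=\epsilon/2$. Let $p(v)$ be the minimum of $r$ and the $\mu$-distances from $v$ to the vertices outside its part. Let
\[
\delta(v):=\max\{0,\,p(v)-2\ell(v)\}.
\]
We check the hypotheses of Lemma~\ref{Smoothing}, with $3\ell$ in place of $\ell$, with $a:=(b\log n)/r$, and with $\alpha:=1-\epsilon/4$.

For all $u$ and $v$ we have $p(u)\leq p(v)+\mu(u,v)$. This follows from the triangle inequality if $u$ and $v$ are in the same part, and otherwise $p(u)\leq\mu(u,v)$. If $u$ and $v$ are adjacent, then $\mu(u,v)\leq\ell(u)+\ell(v)$. So $p(u)-2\ell(u)\leq p(v)+\ell(v)\leq\delta(v)+3\ell(v)$, which proves (P1).

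Suppose that $u$ and $v$ are adjacent and in different parts, with $\ell(u)\geq\ell(v)$. Then $p(u)\leq2\ell(u)$, so $\delta(u)=0$. Hence each component $A$ of $G-\delta^{-1}(0)$ lies in one part. Moreover, $\ell(v)<r$ for each $v\in V(A)$, since $\delta(v)>0$. Thus $\dist_\ell(u,v)\leq r$ for all $u,v\in V(A)$, including $u=v$. Now \eqref{Far} gives $\epsilon<r+2(1-w(A))$. So $w(A)<1-\epsilon/4$, which proves (P2).

If $\delta(v)\leq s$, then $p(v)\leq s':=s+2\ell(v)$. When $s'<r$, this event has probability at most $as'$ by Lemma~\ref{Padded}. When $s'\geq r$, we have $as'\geq1$. This proves (P3).

Apply Lemma~\ref{Smoothing} with $\rho:=6/R$. If $3\ell(v)>\rho$, then $y(v)>\frac1R$ and so $3\ell(v)\leq6y(v)$. We obtain an $\alpha$-balanced soft separator with mass at most $360an/R$, in which the number of outliers is at most $90a\,y(G)\in O(R^\gamma\log^{\gamma+1}n)$. These bounds hold for every $w$. By Lemma~\ref{Boost}, they hold for $\frac14$-balanced soft separators after multiplication by an absolute constant $q$. Now choose $R:=360qan/m$, which is at least 1. Then the mass is at most $m$, and there are $O((n/m)^\gamma\log^{2\gamma+1}n)$ outliers.
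\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $m:=n^\beta\log^2n$. If $m>n$, then one part suffices. Otherwise, by Lemmas~\ref{Key} and~\ref{GeneralSoft}, there is a set $X$ such that $G-X$ has a tree-partition of width at most $10m$, and $|X|\in O((n/m)^\gamma\log^{2\gamma+2}n)$. Since $(1-\beta)\gamma=\beta$, we have $(n/m)^\gamma=n^\beta\log^{-2\gamma}n$. Hence $|X|\in O(m)$.
\end{proof}

To prove Theorem~\ref{TradeOff}, we run the recursion of Dvo\v{r}\'ak and Wood~\cite{DW} only until the components are small enough for Theorem~\ref{Main} to apply with no loss.

\begin{proof}[Proof of Theorem~\ref{TradeOff}]
We may assume that $n>\log^4n$, since otherwise $n$ is bounded and one part suffices. Let $\lambda:=(\log n)^{4/2^t}$. Let $s_0:=n$, and let $s_i:=n/\lambda^{2^i}$ for $i\in\{1,\dots,t\}$.

Perform $t$ rounds. Before round $i$, every component of the remaining graph has at most $s_{i-1}$ vertices. Apply Lemma~\ref{Shatter} with $s=s_i$ to each component, delete the resulting set, and make this set a part. Such a part has size $O(s_{i-1}/s_i^{1-\beta})$. Since $\beta\geq\frac12$, this is $O(\lambda n^\beta)$ for $i=1$, and $O(n^\beta)$ for $i\geq2$.

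Each final component $C$ has at most $n/\log^4n$ vertices. By Theorem~\ref{Main}, $C$ has an $H_C$-partition of width $O((n/\log^4n)^\beta\log^2n)\subseteq O(n^\beta)$ with $\tw(H_C)\leq2$. The only other parts adjacent to $C$ are the $t$ parts deleted from the components that contained $C$. Add these $t$ parts to every bag of a tree-decomposition of $H_C$, and join these tree-decompositions along the recursion tree. This gives an $H$-partition of $G$ of width $O(\lambda n^\beta)$ with $\tw(H)\leq t+2$. Finally, if $t=\lceil\log\log\log n\rceil$, then $\lambda\leq16$.
\end{proof}

\section{Low Density}
\label{LowDensity}

This section proves Theorem~\ref{Geometric}. Implied constants depend only on $d$. We cut by a random sphere, as in the separator proofs of Smith and Wormald~\cite{SW98} and Har-Peled and Quanrud~\cite{HQ17}. This loses no logarithmic factor. Recall that for $s\leq1$, a ball of radius 2 in $\RR^d$ can be covered by at most $(9/s)^d$ balls of diameter $s$.

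\begin{lem}
\label{GeometricSoft}
Let $G$ be an $n$-vertex graph that is $k$-dense in $\RR^d$, where $d\geq2$. For every weighting $w$ and every $m>0$, there is a $\frac14$-balanced soft separator for $(G,w)$ with mass at most $m$, with $O(k(n/m)^{d-1})$ outliers, and with a core of size $O(k^{1/d}n^{1-1/d})$.
\end{lem}

\begin{proof}
We may assume that $w(G)=1$. Let $O_v$ be the object representing $v$, and let $\theta:=\frac129^{-d}$. Objects are infinite sets. So we can distribute each weight $w(v)$ over finitely many points of $O_v$ in such a way that every point of $\RR^d$ receives total weight less than $\theta$. Let $B$ be a smallest closed ball of weight at least $\theta$. Its radius is positive, so we may assume that $B$ is the unit ball centred at the origin. Since $2B$ is covered by at most $9^d$ balls of radius $\frac12$, its weight is at most $\frac12$.

Let $\phi(z):=\min\{2,\max\{1,\|z\|\}\}$ for $z\in\RR^d$. Then $I_v:=\phi(O_v)$ is a closed subinterval of $[1,2]$. Let $\ell(v)$ be its length. Choose $\sigma\in(1,2)$ uniformly at random, and let $\delta(v)$ be the distance from $\sigma$ to $I_v$.

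Adjacent vertices have intersecting intervals, so (P1) holds. Property (P3) holds with $a=2$. In a component of $G-\delta^{-1}(0)$, all the intervals lie on the same side of $\sigma$. So its objects are all inside $2B$, or are all disjoint from $B$. Hence (P2) holds with $\alpha=1-\theta$.

If $\ell(v)\geq s>0$, then $s\leq1$, and $O_v$ meets $2B$ and has diameter at least $s$. By the density assumption, there are at most $k(9/s)^d$ such vertices. So for every $\rho>0$,
\[
\sum_{v:\,\ell(v)>\rho}\ell(v)\ \leq\ \sum_{j\geq0}2^{j+1}\rho\cdot k\Big(\frac{9}{2^j\rho}\Big)^d\ \leq\ 4\cdot9^dk\rho^{1-d}.
\]
In particular, $\ell(G)\leq\rho n+4\cdot9^dk\rho^{1-d}$. Taking $\rho=(k/n)^{1/d}$ here shows that $\ell(G)\in O(k^{1/d}n^{1-1/d})$.

Let $q$ be the constant from Lemma~\ref{Boost} for $\alpha=1-\theta$. The result follows from Lemma~\ref{Smoothing} with $\rho=m/(120qn)$, and then Lemma~\ref{Boost}.
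\end{proof}

\begin{proof}[Proof of Theorem~\ref{Geometric}(a)]
Let $m:=k^{1/d}n^{1-1/d}$. We may assume that $m\leq n$. Induced subgraphs of $G$ are $k$-dense in $\RR^d$, so $G$ is $(O(k),d-1)$-soft by Lemma~\ref{GeometricSoft}. Since $d-1>1$, Lemma~\ref{Key} gives a set $X$ of size $O(k(n/m)^{d-1})=O(m)$ such that $G-X$ has a tree-partition of width at most $10m$.
\end{proof}

For $d=2$, this argument may produce $\Theta(m)$ outliers at each depth. To make the total $O(m)$, we use separators of larger mass, and compensate by delaying the moment at which the boundary advances from their cores.

\begin{proof}[Proof of Theorem~\ref{Geometric}(b)]
Let $m:=\sqrt{kn}$. We may assume that $m\leq n$. We build a tree $T$ as in Lemma~\ref{Key}, with the same root and the same invariant \eqref{Invariant}. For $i\geq1$, \defn{epoch $i$} consists of the nodes whose depth $t$ satisfies $\binom i2\leq t<\binom{i+1}2$. It spans $i$ depths.

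Consider a node $C$ in epoch $i$. If $w_C(C)\leq m$, then let $X_C:=\emptyset$ and $f:=0$. Otherwise, say $C$ is \defn{active}, and let $(X_C,f)$ be given by Lemma~\ref{GeometricSoft} for $(C,w_C)$ with mass at most $2^im$. In both cases, define the following on $C-X_C$:
\[
S_C:=\core(f),\qquad g:=\max\{w_C,2^{-i}f\},\qquad B_C:=\{v:g(v)>\tfrac12\}\setminus S_C.
\]
The children of $C$ are the components $D$ of $C-X_C-S_C-B_C$, and $w_D$ is the restriction of $2g$ to $D$. We have $w_C(D)\leq m$, and $2^{-i}f$ has total at most $m$. So, exactly as before, \eqref{Invariant} is maintained, $|B_C|\leq10m$, and the construction terminates.

Let $X$ be the union of the sets $X_C$. Each depth in epoch $i$ contributes $O(kn/(2^im))=O(2^{-i}m)$ outliers. Since $\sum_ii2^{-i}$ converges, $|X|\in O(m)$.

Call a node $A$ a \defn{leader} if it is at the first depth of its epoch, say epoch $i$. Let $S^*_A$ be the union of the sets $S_C$, where $C$ ranges over $A$ and its descendants in epoch $i$. For any node $C$, the sum of $w_D(D)$ over its children $D$ is at most $4w_C(C)$. Indeed, it is at most $2(w_C(C)+m)$ if $C$ is active, and at most $2w_C(C)$ otherwise. Hence at most $4^{j+1}$ active nodes lie $j$ levels below $A$. By \eqref{Invariant}, each has at most $4n/2^{\binom i2}$ vertices. So the bound on the core in Lemma~\ref{GeometricSoft} gives
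\[
|S^*_A|\in O\Big(4^i\,2^{-\binom i2/2}\,m\Big)\subseteq O(m).
\]
Thus $X$, the sets $B_C$, and the sets $S^*_A$ form a partition of $V(G)$ of width $O(m)$. Let $H$ be the graph on these parts in which two parts are adjacent if an edge of $G$ joins them.

For each node $D$ in epoch $i$, form a bag consisting of the following parts, where they exist: $X$, $B_D$, the part $B_C$ of the parent $C$ of $D$, and the parts $S^*_A$ of the leaders $A$ in epochs $i-1$ and $i$ on the path from the root to $D$. Each bag has at most five parts, and the bags containing a given part induce a subtree of $T$.

It remains to cover each edge $uv$ of $G-X$. Let $C$ be the deepest node containing both ends, and say $C$ is in epoch $i$. We may assume that $u\in B_C\cup S_C$. Then $v\in B_D\cup S_D$, where $D$ is $C$ or a descendant of $C$. We claim that the bag of $D$ contains the parts of $u$ and $v$. This is clear if $D=C$. If $D\neq C$ and $u\in B_C$, then $D$ is a child of $C$, as in Lemma~\ref{Key}. If $D\neq C$ and $u\in S_C$, then $f(v)\geq\frac12$, so $g(v)\geq2^{-i-1}$. The weight of $v$ at least doubles at each level, so $D$ is at most $i+1$ levels below $C$. Hence $D$ is in epoch $i$ or $i+1$. This proves the claim, and so $\tw(H)\leq4$.
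\end{proof}

\section{Open Problems}

Three questions arise from this work.

\begin{enumerate}[(Q1)]
\item Does Problem~\ref{Problem} have a positive answer for every $\beta>\frac12$? By Lemma~\ref{Key}, the answer is `yes', with $H$ an apex-forest, for each class whose graphs are $(O(1),\frac{\beta}{1-\beta})$-soft.

\item What is the least power of $\log n$ that can appear in Theorem~\ref{Main}? For $\beta>\frac12$ the sum in Lemma~\ref{Key} is bounded, so our proof gives $m\in O(n^\beta\log^{1+\beta}n)$.

\item Can the treewidth in Theorem~\ref{Geometric}(b) be reduced from 4 to 2? This is possible for planar graphs~\cite{DDEHJMMSW}.
\end{enumerate}

{\fontsize{10pt}{11pt}\selectfont
}
\end{document}
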